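\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\widetilde{\mathcal{F}}}
\newcommand{\ogd}{$(\Omega,G)$-decomposition}
\newcommand{\demo}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangle$}}

\begin{document}

\title[Invariant tensor decompositions: a short proof]{A short proof of the existence of invariant tensor decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De las Cuevas, Hoogsteder Riera and Netzer proved that if a group acts freely on a connected weighted simplicial complex, then every invariant tensor has an explicitly invariant decomposition on that complex. Its local vectors can be taken, up to nonnegative factors, from any expansion into elementary tensors. We give a short proof of this theorem, in which the facets themselves serve as values of the summation indices. The local vectors are given by one formula, with no intermediate decomposition and no choice of orbit representatives. We also characterise the actions for which the conclusion of the theorem holds, and show that the same formula works for all of them.
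\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tensor can have a symmetry that is invisible in a given expansion
$$v=\sum_{j} w_j^{[0]}\otimes\cdots\otimes w_j^{[n]}.$$
In many applications one wants an expansion from which the symmetry can be read off. If $v$ is fixed by cyclic shifts of the factors, for instance, one looks for a representation
$$v=\sum_{\alpha_0,\ldots,\alpha_n} v_{\alpha_0,\alpha_1}\otimes v_{\alpha_1,\alpha_2}\otimes\cdots\otimes v_{\alpha_n,\alpha_0}$$
with the same family of vectors at all sites. Perez-Garcia, Verstraete, Wolf and Cirac showed that it always exists, by recording a position on the circle in each summation index \cite[Theorem 3]{Pe07}. They treated the periodic square lattice in the same way \cite[Appendix]{Pe08}.

De las Cuevas, Hoogsteder Riera and Netzer \cite{De19} introduced a general form of such representations, the \ogd. Here the indices sit on the facets of a weighted simplicial complex $\Omega$, and the symmetry comes from a group $G$ acting on $\Omega$. Their main result \cite[Theorem 13]{De19} states that every invariant tensor has an \ogd{} if $\Omega$ is connected and the action is free. Moreover, the local vectors can be chosen as nonnegative multiples of the $w_j^{[i]}$, so that positivity is preserved. The theorem has since been used for approximate decompositions \cite{De20} and transferred to polynomials \cite{De21}.

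The proof in \cite{De19} has two stages. The first builds a decomposition on $\Omega$ that ignores the group. The second chooses a facet in each orbit to obtain an equivariant map $\mathbf z$ from the facets to $G$, and uses $\mathbf z$ to twist the first decomposition by an additional index in $G$. Each stage needs its own connectedness argument, and the resulting double sum has to be reindexed. The same map $\mathbf z$ is part of the setup in \cite{De21}.

Our main contribution is a proof in a single step (Theorem~\ref{thm:main}). To produce the $j$-th term of $v$, permuted by $g$, we write on every facet $F$ the label
$$(j,gF).$$
By freeness, the label of any one facet reveals $j$ and $g$, and the theorem follows from this observation. The map $\mathbf z$, the intermediate decomposition and the reindexing all disappear, and connectedness is used once. Labelling by positions is the idea of \cite{Pe07,Pe08}. Carrying $j$ across a connected complex and summing over $G$ are taken from \cite{De19}. What we add is that positions can serve as labels on any complex, without first being converted into group elements.

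The map $\mathbf z$ exists only for free actions, whereas our labels make sense for every action. This suggests a question: \emph{for which actions does the formula still work?} It turns out to work whenever the conclusion of the theorem is true at all, and we describe these actions by a combinatorial condition (Theorem~\ref{thm:rigid}). We are not aware of an earlier characterisation of this kind.

Section~\ref{sec:wsc} collects the definitions, and Section~\ref{sec:inv} contains the proof of the main result. Section~\ref{sec:rigid}, which is not needed for that proof, deals with actions that are not free. Section~\ref{sec:outlook} ends with some questions.

\section{Weighted simplicial complexes and group actions}
\label{sec:wsc}

We recall from \cite{De19} the complexes on which the indices are placed, and then the way groups act on them. Throughout, $[n]=\{0,\ldots,n\}$, and $G$ is a finite group with identity $e$.

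\begin{definition}
(i) A \emph{weighted simplicial complex (wsc)} $\Omega$ assigns a nonnegative integer to each subset of $[n]$, such that singletons have nonzero weight and $\Omega(S)$ divides $\Omega(S')$ for $S\subseteq S'$. The maximal sets of nonzero weight are its \emph{facets}.

(ii) The finite set $\F$ consists of $\Omega(F)$ distinguishable copies of each facet $F$, and we call these copies facets as well. Those containing the vertex $i\in[n]$ form the subset $\F_i$.

(iii) Vertices that lie in a common facet are \emph{neighbors}, and $\Omega$ is \emph{connected} if the neighbor relation defines a connected graph on $[n]$.
\demo\end{definition}

\begin{definition}
An \emph{action of $G$ on $\Omega$} is an action on $[n]$ that preserves the weights, together with an action on $\F$ in which each $g$ sends the copies of $F$ to copies of $gF$. It is \emph{free} if $gF=F$ with $F\in\F$ implies $g=e$.
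\demo\end{definition}

\begin{remark}
(i) The sets $\F_i$ are nonempty, they cover $\F$, and $g\F_i=\F_{gi}$ for all $g$ and $i$. The weights play no further role in our proofs.

(ii) A group that acts freely on the finite nonempty set $\F$ is finite. So assuming $G$ to be finite costs nothing in Theorem~\ref{thm:main}.
\demo\end{remark}

\section{Invariant tensor decompositions}
\label{sec:inv}

We define the \ogd{} in Section~\ref{ssec:def} and prove that it exists in Section~\ref{ssec:ex}.

Let $G$ act on the wsc $\Omega$. Let $\V_0,\ldots,\V_n$ be complex vector spaces of any dimension with $\V_{gi}=\V_i$ for all $g$ and $i$, and let $\V=\V_0\otimes\cdots\otimes\V_n$ be their algebraic tensor product. An element
\begin{equation}\label{eq:start}
v=\sum_{j\in\J} w_j^{[0]}\otimes\cdots\otimes w_j^{[n]}\qquad(\J\text{ finite})
\end{equation}
is \emph{invariant} if it is fixed when $G$ permutes the factors, that is, if
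\begin{equation}\label{eq:inv}
\sum_{j\in\J} w_j^{[g0]}\otimes\cdots\otimes w_j^{[gn]}=v\qquad\text{for all }g\in G.
\end{equation}

\subsection{The invariant decomposition}
\label{ssec:def}

Given a set $\I$, we call a map $\alpha\colon\F\to\I$ a \emph{labelling} and write $\alpha|_i$ for its restriction to $\F_i$. For $\beta\colon\F_i\to\I$ and $h\in G$, the translate ${}^h\beta\colon\F_{hi}\to\I$ is given by ${}^h\beta(F)=\beta(h^{-1}F)$.

\begin{definition}[\cite{De19}]\label{def:ogd}
An \emph{\ogd} of $v\in\V$ is a finite set $\I$ with \emph{local vectors} $v^{[i]}_\beta\in\V_i$, one for each $i\in[n]$ and $\beta\colon\F_i\to\I$, satisfying
\begin{itemize}
\item[(a)] $\displaystyle v=\sum_{\alpha\colon\F\to\I} v^{[0]}_{\alpha|_0}\otimes\cdots\otimes v^{[n]}_{\alpha|_n}$,
\item[(b)] $v^{[i]}_\beta=v^{[hi]}_{{}^h\beta}$ for all $i$, $\beta$ and $h\in G$.
\end{itemize}
The least possible $|\I|$ is denoted ${\rm rank}_{(\Omega,G)}(v)$, with the value $\infty$ if there is no such decomposition.
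\demo\end{definition}

\subsection{Existence for free actions}
\label{ssec:ex}

The next statement is \cite[Theorem 13]{De19}. Its proof uses only the definitions above.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ act freely on the connected wsc $\Omega$, and let $v\in\V$ be invariant. Then every expansion \eqref{eq:start} of $v$ gives rise to an \ogd{} of $v$ whose local vectors are all nonnegative multiples of the vectors $w_j^{[i]}$. In particular, ${\rm rank}_{(\Omega,G)}(v)<\infty$.
\end{theorem}

\begin{proof}
Let $\I:=\J\times\F$, and for $(j,g)\in\J\times G$ consider the labelling
$$\alpha_{j,g}(F):=(j,gF).$$
Since the action is free,
\begin{equation}\tag{$*$}
\text{the value of $\alpha_{j,g}$ on any one facet determines $(j,g)$.}
\end{equation}
We may therefore define
\begin{equation}\label{eq:local}
v^{[i]}_\beta:=\begin{cases} w_j^{[gi]} & \text{if }\beta=\alpha_{j,g}|_i,\\ 0&\text{if there is no such }(j,g).\end{cases}
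\end{equation}

For $h\in G$ we have $\beta=\alpha_{j,g}|_i$ if and only if ${}^h\beta=\alpha_{j,gh^{-1}}|_{hi}$. So $v^{[i]}_\beta$ and $v^{[hi]}_{{}^h\beta}$ are both $w_j^{[gi]}$ or both zero, which is (b).

If the summand of $\alpha$ in (a) is nonzero, then $\alpha$ agrees on each $\F_i$ with some $\alpha_{j_i,g_i}$. By $(*)$, neighbors have the same pair $(j_i,g_i)$. As $\Omega$ is connected, $\alpha$ is one of the $\alpha_{j,g}$. These are distinct by $(*)$, so the sum in (a) equals
$$\sum_{g\in G}\sum_{j\in\J} w_j^{[g0]}\otimes\cdots\otimes w_j^{[gn]}=|G|\,v.$$
Multiplying all local vectors by $|G|^{-1/(n+1)}$ completes the proof.
\end{proof}

\begin{example}
Let $\Omega$ have two vertices joined by two edges $\mathfrak a,\mathfrak b$, and let the group of order two exchange both the vertices and the edges. For a symmetric tensor $v=\sum_j x_j\otimes y_j$, the only nonzero local vectors produced by the proof are
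$$v_{(j,\mathfrak a),(j,\mathfrak b)}=x_j/\sqrt2,\qquad v_{(j,\mathfrak b),(j,\mathfrak a)}=y_j/\sqrt2 ,$$
and indeed $\sum_{p,q\in\I}v_{p,q}\otimes v_{q,p}=\frac12\sum_j(x_j\otimes y_j+y_j\otimes x_j)=v$.
\demo\end{example}

\begin{remark}
Our index set has $|\J|\,|\F|$ elements, against $|\J|\,|G|$ in \cite{De19}. The theorem makes no claim about this number, but the smaller one is easily recovered. Pick a facet $F_0$ in each orbit and set $\mathbf z(gF_0):=g$. The labellings $F\mapsto(j,\mathbf z(gF))$ also satisfy $(*)$, and the same proof applied to them returns the decomposition of \cite{De19}. Thus $\mathbf z$ is a means of saving indices, and is not needed for existence.
\demo\end{remark}

\section{Beyond free actions}
\label{sec:rigid}

Examples in \cite[Remark 14]{De19} show that freeness cannot simply be omitted from Theorem~\ref{thm:main}. In Section~\ref{ssec:crit} we determine how far it can be relaxed, and in Section~\ref{ssec:exs} we give two applications.

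\subsection{The exact condition}
\label{ssec:crit}

Without freeness, neighbors may read different group elements from the same labels. The following condition says that the vertices still move as if there were only one. It is a weakening of the \emph{blending} type of condition in \cite{De19} to tuples that agree on shared facets, but without assuming in advance that the tuple permutes the vertices.

\begin{definition}
A tuple $(g_0,\ldots,g_n)\in G^{n+1}$ is \emph{compatible} if $g_iF=g_kF$ for all $i,k$ and all $F\in\F_i\cap\F_k$. It then \emph{glues} to the map $\varphi\colon\F\to\F$ that equals $g_i$ on each $\F_i$. The action is \emph{rigid} if for every compatible tuple there is some $g\in G$ with $gi=g_ii$ for all $i\in[n]$.
\demo\end{definition}

For a free action on a connected wsc, compatible tuples are constant, so the action is rigid.

\begin{theorem}\label{thm:rigid}
For an action of $G$ on a connected wsc $\Omega$, the following are equivalent:
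\begin{itemize}
\item[(i)] The action is rigid.
\item[(ii)] The conclusion of Theorem~\ref{thm:main} holds for all local spaces and all invariant tensors.
\item[(iii)] Every invariant tensor in $(\C^{n+1})^{\otimes(n+1)}$ with nonnegative entries has an \ogd{} whose local vectors have nonnegative entries.
\end{itemize}
In this case a positive multiple of \eqref{eq:local} provides the decomposition in (ii).
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We first check that \eqref{eq:local} is still well defined. Clearly $\beta$ determines $j$. If $g$ and $g'$ agree on $\F_i$, the tuple with $g^{-1}g'$ in position $i$ and $e$ elsewhere is compatible. By rigidity, some $h\in G$ sends $i$ to $g^{-1}g'i$ and fixes all other vertices. Being a permutation, $h$ also fixes $i$, so $gi=g'i$. Condition (b) now follows as before.

Let $\Phi$ be the set of maps glued from compatible tuples. It is finite and contains the identity. A labelling with a nonzero summand in (a) agrees on each $\F_i$ with some $\alpha_{j_i,g_i}$. Then $(g_0,\ldots,g_n)$ is compatible, and all $j_i$ coincide by connectedness. So only the labellings $F\mapsto(j,\varphi(F))$ with $j\in\J$ and $\varphi\in\Phi$ contribute. Fix $\varphi$, glued from $(g_0,\ldots,g_n)$. The corresponding summands add up to
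$$\sum_{j\in\J}w_j^{[g_00]}\otimes\cdots\otimes w_j^{[g_nn]},$$
which is $v$ by rigidity and \eqref{eq:inv}. The whole sum is thus $|\Phi|\,v$, and we rescale by $|\Phi|^{-1/(n+1)}$.

(ii)$\Rightarrow$(iii). Apply (ii) to the expansion in the standard basis $e_0,\ldots,e_n$, with the coefficients absorbed into the first factor.

(iii)$\Rightarrow$(i). Take a decomposition with nonnegative local vectors of the invariant tensor
$$v=\sum_{g\in G}e_{g0}\otimes\cdots\otimes e_{gn}.$$
The entry of $v$ in position $(0,\ldots,n)$ is positive. Hence there is a labelling $\alpha$ such that, for every $k$, the $k$-th entry of $v^{[k]}_{\alpha|_k}$ is positive. Let $(g_0,\ldots,g_n)$ be compatible and glue to $\varphi$. The translate of $(\alpha\circ\varphi)|_i$ by $g_i$ is $\alpha|_{g_ii}$, so (b) gives
$$v^{[i]}_{(\alpha\circ\varphi)|_i}=v^{[g_ii]}_{\alpha|_{g_ii}}\qquad\text{for all }i.$$
The summand of $\alpha\circ\varphi$ therefore has a positive entry in position $(g_00,\ldots,g_nn)$. No summand has negative entries, so this entry of $v$ is positive too. By the choice of $v$, the position is $(g0,\ldots,gn)$ for some $g\in G$.
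\end{proof}

\begin{remark}
On a single edge with its two vertices exchanged, the last step is the familiar fact that a completely positive matrix with a positive off-diagonal entry cannot have zero diagonal. Completely positive matrices are also behind the counterexample in \cite[Example 22]{De19}.
\demo\end{remark}

\subsection{Rigid actions that are not free}
\label{ssec:exs}

\begin{example}
(i) Any action can be made free by multiplying the weights of the facets by $|G|$ \cite[Proposition 7]{De19}. To make an action on a connected wsc rigid, the factor $n+1$ is enough. Replace $\F$ by $\F\times[n]$, with $g(F,l):=(gF,gl)$. In a compatible tuple, the entries at neighbors then induce the same permutation of $[n]$, and by connectedness all entries do. For the full symmetric group on the complex with the single facet $[n]$, weight $n+1$ thus suffices, whereas a free action needs weight at least $(n+1)!$.

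(ii) Let the dihedral group of order $2m$ act on the circle with $m\geq3$ simple edges. This action is not free, and we claim that it is rigid if and only if $m$ is odd. Number the edges cyclically by $\Z/m$, so that the group acts on them by the maps $x\mapsto c\pm x$. Such a map is determined by its values on two consecutive edges. Hence compatible tuples correspond to the maps $\varphi\colon\Z/m\to\Z/m$ with
$$\varphi(x+1)-\varphi(x)=\pm1\qquad\text{for all }x.$$
The $m$ signs add up to an integer multiple of $m$. For odd $m$ this sum is not zero, so all signs agree and the tuple is constant. For even $m$, let $\varphi$ take the values $0$ and $1$ alternately. The corresponding tuple sends every vertex to the common vertex of the edges $0$ and $1$, which no group element does.

So for odd $m$, a sum of products of positive semidefinite operators that is invariant under the dihedral group can always be written as
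$$\sum_{\alpha_1,\ldots,\alpha_m}\sigma_{\alpha_1,\alpha_2}\otimes\sigma_{\alpha_2,\alpha_3}\otimes\cdots\otimes\sigma_{\alpha_m,\alpha_1}$$
with positive semidefinite operators satisfying $\sigma_{p,q}=\sigma_{q,p}$.
\demo\end{example}

\section{Conclusions and Outlook}
\label{sec:outlook}

Using the facets as labels reduces the existence theorem of \cite{De19} to the formula \eqref{eq:local} and the observation $(*)$ (Theorem~\ref{thm:main}). The same formula applies to all rigid actions, and no construction that preserves nonnegativity applies to more (Theorem~\ref{thm:rigid}). If cancellations are allowed, decompositions exist for further actions, such as the blending ones of \cite[Theorem 17]{De19}, which we have not treated here.

We have made no attempt to minimise the index set. For free actions, invariance increases the rank by at most a factor $|G|$ \cite[Proposition 31]{De19}, and one may ask for the optimal factor for rigid actions. Another natural question is how hard it is to decide whether a given action is rigid.

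\begin{thebibliography}{9}

\bibitem{De19}
G.~De las Cuevas, M.~Hoogsteder Riera and T.~Netzer,
\emph{Tensor decompositions on simplicial complexes with invariance},
arXiv:1909.01737 (2019). Statement numbers refer to the arXiv version.

\bibitem{De20}
G.~De las Cuevas, A.~Klingler and T.~Netzer,
\emph{Approximate tensor decompositions: disappearance of many separations},
arXiv:2004.10219 (2020).

\bibitem{De21}
G.~De las Cuevas, A.~Klingler and T.~Netzer,
\emph{Polynomial decompositions with invariance and positivity inspired by tensors},
arXiv:2109.06680 (2021).

\bibitem{Pe07}
D.~Perez-Garcia, F.~Verstraete, M.~M.~Wolf and J.~I.~Cirac,
\emph{Matrix product state representations},
Quantum Inf.\ Comput.\ \textbf{7} (2007), 401--430, arXiv:quant-ph/0608197.

\bibitem{Pe08}
D.~Perez-Garcia, F.~Verstraete, J.~I.~Cirac and M.~M.~Wolf,
\emph{PEPS as unique ground states of local Hamiltonians},
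Quantum Inf.\ Comput.\ \textbf{8} (2008), 650--663, arXiv:0707.2260.

\end{thebibliography}

\end{document}
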